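\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gG}{\mathcal{G}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Selling Novel Goods without Deposits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller learns her cost only after buyers have reported their values, and she cannot commit to report it truthfully. Two-part tariffs give her the full-commitment profit, but they charge some buyers for a good that never arrives. We ask how much profit survives when no buyer may end up with a loss. For any number of buyers and without regularity assumptions, at least half survives. If the cost distribution is log-concave, at least 72 percent survives, and no guarantee above $e/(e+1)\approx 73.1$ percent is possible. The mechanisms we construct compensate the buyer when the seller does not deliver. Without this instrument, deterministic price mechanisms guarantee exactly the discount factor times the benchmark, which is what the seller gets by waiting. Adding damages for non-delivery to a finite price menu secures a quarter of the benchmark with no delay. We also extend the optimality of two-part tariffs to multidimensional environments with many buyers.
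\end{abstract}

\section{Introduction}

Sellers often take orders before they know what it will cost to fill them. A builder signs before opening the walls, and a manufacturer collects bids for a component it has never made. The seller can wait until she knows her cost and then name a price, but waiting postpones the gains from trade. She can instead contract at once and let the terms depend on her later cost report. By then, however, she knows what the buyer is willing to pay, and she will report accordingly.

\citet{GH} model this problem and show that it has a complete solution. A menu of two-part tariffs gives the seller the profit she would earn if her cost were verifiable. Each tariff combines a price, at which she may deliver or decline, with a fixed payment. For high-value buyers the fixed payment is a rebate. For intermediate buyers it is a deposit, which they lose even if the seller declines. The authors note that this violates ex-post individual rationality, and they turn to mechanisms in which money changes hands only with the good. They describe the best static mechanisms of this kind, show that dynamic ones can do better, and close that analysis by proposing the class of ex-post individually rational price mechanisms.

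This leaves open how large the seller's problem is once deposits are ruled out. If the loss can be nearly total, then the delay in learning the cost is a serious obstacle to trade. If the loss is always moderate, we would like to know which contractual terms keep it so. We answer both questions with guarantees that hold across all value distributions.

Our first main result is that giving up deposits costs the seller only a bounded share of her profit. With any number of asymmetric buyers and any atomless cost distribution, there is an ex-post individually rational mechanism that involves no delay and earns at least half of the benchmark. Under the standard assumption of log-concave costs, the guarantee rises to 72 percent. This is nearly the best possible, because even with one buyer no such mechanism can guarantee more than $e/(e+1)\approx73.1$ percent. Both guarantees hold separately at every profile of buyers' values. The idea is to trade somewhat more than a monopolist would like. Additional trade raises the information rents that the seller owes, and the deposits can be netted against those rents.

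Our second main result is that prices alone cannot do this. For every discount factor $\delta$, the best guarantee of deterministic, ex-post individually rational price mechanisms is exactly $\delta$ times the benchmark. The seller gets this much by waiting, so in the worst case neither early contracts nor dynamic screening add anything. One ordinary clause changes the conclusion. If the seller can promise damages for non-delivery, a finite deterministic menu secures a quarter of the benchmark without delay. The following table collects the worst-case shares.

\begin{center}
\begin{tabular}{lc}
\hline
Class of mechanisms & Guaranteed share of benchmark\\
\hline
Two-part tariffs & $1$\\
Ex-post individually rational, log-concave costs & between $0.72$ and $e/(e+1)$\\
Ex-post individually rational, any costs & between $1/2$ and $e/(e+1)$\\
Price menus with damages (one buyer) & between $1/4$ and $e/(e+1)$\\
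Dynamic price mechanisms (one buyer) & $\delta$\\
Ex-ante price mechanisms (one buyer) & $0$\\
\hline
\end{tabular}
\end{center}

Finally, we show that the first row of the table does not depend on having one buyer, one good, or one-dimensional types.

\paragraph{Related literature.} The closest paper is \citet{GH}. We use their model, their benchmark, and their classes of price mechanisms, and our proof of the one-half guarantee starts from a mixture of their profit-maximizing and efficient tariffs. The benchmark goes back to \citet{Myerson} and \citet{Williams}. \citet{Schmitz} compares at-will and specific performance contracts when it is the agent who learns late.

\citet{BSY} study credible auctions, in the sense of \citet{AL}, when the seller has a private cost. They show that no static credible auction with nonnegative payments is optimal, and that the symmetric ones in which only winners pay are first-price auctions with a secret reserve. \citet{TV} characterize the outcomes implementable when one party offers a menu to another. As in our setting, the first mover faces Bayesian constraints and the second faces dominant-strategy constraints. These papers concern exact implementation. To our knowledge, no distribution-free profit guarantee was known for a seller who learns late and cannot take deposits. Ex-post participation constraints have also been studied when buyers learn over time \citep{KS,ADH}.

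Our methods draw on work that approximates welfare in bilateral trade \citep{BD,DMSW,DS}. We borrow from it the use of lotteries over cost quantiles, and the cost distributions that make a buyer indifferent among offers. \citet{DS} use the latter to analyze buyer offers with a reserve, and a recent preprint (arXiv:2612.34161) observes that a slight perturbation sends every buyer to the lowest allowed offer. Our example for price mechanisms uses the same effect. The extension to general environments rests on the link between implementability and optimal transport \citep{Rochet}, which \citet{LL} use to study credible persuasion.

Section~\ref{S:model} presents the model. Section~\ref{S:general} studies general ex-post individually rational mechanisms, and Section~\ref{S:price} studies price mechanisms. Section~\ref{S:ext} contains the extension, and Section~\ref{S:disc} concludes. Longer proofs are in Appendix~\ref{S:proofs}.

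\section{Model}\label{S:model}

\subsection{Setup}

\paragraph{Environment.} A seller can supply one indivisible good to one of $n\ge1$ buyers. Buyer $i$ privately knows his value $\theta_i\in[0,1]$, drawn from $F_i$. Each $F_i$ either has a positive density on an interval or has finite support. The seller's cost $\omega\in[0,1]$ has an atomless distribution $G$. All these variables are independent, and we impose no regularity conditions. We write $\gG(x)=\int_0^xG(y)\,dy$.\footnote{Our examples use other bounded intervals, which amounts to a change of units.}

\paragraph{Timing.} The seller first commits to a mechanism. At time 0, buyers send messages, and these determine a public signal $b$. The signal may be the messages themselves or a garbling of them. The seller observes $b$, privately learns $\omega$, and sends a message. The allocation and payments, which may be random, depend on $b$ and on her message. A mechanism that ends here is an \emph{ex-ante} mechanism. In Section~\ref{S:price} we also allow trade at time 1, with payoffs discounted by $\delta\in(0,1)$.

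\paragraph{Payoffs and equilibrium.} A buyer who receives the good with probability $q$ and pays $t$ gets $\theta_iq-t$. The seller gets total payments minus the cost of what she delivers. Each buyer's message must be optimal given his value, and the seller's message must be optimal given $b$ and $\omega$. Profit means the seller's expected payoff at the time she commits.

\begin{definition}
A mechanism is \emph{ex-post individually rational} if every buyer's equilibrium payoff is nonnegative for all values, all costs, and all outcomes of the mechanism's lotteries. We denote by $V^{IR}$ the supremum of profit over ex-ante mechanisms with this property.
\end{definition}

\subsection{Interpretation}

An \emph{at-will price} $p$ lets the seller choose whether to deliver at $p$, so she delivers when $\omega\le p$. Suppose that she also pays the buyer a rebate $d\ge0$ whatever she decides. This is the same as a contract with price $p-d$ and damages $d$ for non-delivery. It is ex-post individually rational for any buyer whose value is at least $p$. A deposit is a negative rebate, and it leaves the buyer with a loss whenever the seller declines. Thus our constraint removes deposits from the two-part tariff but keeps rebates.

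\section{General Mechanisms}\label{S:general}

\subsection{Benchmark}

Let $V^B$ be the highest profit under Bayesian incentive compatibility and interim individual rationality when $\omega$ is verifiable. We use the standard description of the optimal auction (\citealp{Myerson}; see \citealp{Elkind} for finite supports). There are nondecreasing ironed virtual values $\psi_i:[0,1]\to[-\infty,1]$, with $\psi_i(\theta)\le\theta$, such that the following auction is optimal at every cost. Buyers are ranked by $\psi_i(\theta_i)$, with ties broken by index. The top-ranked buyer gets the good if $\psi_i(\theta_i)\ge\omega$, and he pays the lowest value at which he would have won.

Fix a buyer $i$ and the values of the others, and write $\theta$ for his value. Let $k(\theta)=\max\{\psi_i(\theta),0\}$ if he is top-ranked, and $k(\theta)=0$ otherwise. His probability of trade over the seller's cost is $Q^B(\theta)=G(k(\theta))$. This function is nondecreasing, satisfies $Q^B(\theta)\le G(\theta)$, and is positive only when he is top-ranked. The seller's expected profit from him is the surplus minus his information rent:
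\begin{equation}\label{E:piB}
\pi^B(\theta)=\gG(k(\theta))+(\theta-k(\theta))G(k(\theta))-\int_0^\theta Q^B(t)\,dt
=\int_0^\theta\big[\min\{G(t),Q^B(\theta)\}-Q^B(t)\big]dt .
\end{equation}
The benchmark $V^B$ is the expectation of the sum of these terms over buyers.

\subsection{Price Lotteries}

Our mechanisms keep the benchmark ranking and change only the terms offered to the top-ranked buyer. A \emph{price lottery} for value $\theta$ is a finite measure $m$ on $[0,\theta]$. When its mass is at most one, an at-will price is drawn from $m$, and with the remaining probability there is no trade. Define
\[
Q(m)=\int G(p)\,dm,\qquad W(m)=\int\gG(p)\,dm,\qquad R(m)=\int(\theta-p)G(p)\,dm,
\]
and let $S(m)=W(m)+R(m)$. These are the probability of trade, the seller's gain, the buyer's gain, and the total surplus, all before any rebate.

\begin{lemma}\label{L:impl}
For each buyer and each profile of the others' values, let $(m_\theta)$ be price lotteries of mass at most one that depend measurably on all values and are zero unless the buyer is top-ranked. Suppose that $Q(m_\theta)$ is nondecreasing in $\theta$ and that
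\[
R(m_\theta)\le U(\theta):=\int_0^\theta Q(m_t)\,dt\quad\text{for all }\theta .
\]
Then there is an ex-post individually rational ex-ante mechanism in which buyers report truthfully and the profit from a buyer with value $\theta$ is $S(m_\theta)-U(\theta)$.
\end{lemma}

\begin{proof}
A buyer who reports $\theta$ receives the rebate $U(\theta)-R(m_\theta)\ge0$ and an at-will price drawn from $m_\theta$. The seller delivers when this price covers her cost, which is optimal whatever she believes. Reporting $\theta'$ gives a buyer with value $\theta$ the payoff $U(\theta')+(\theta-\theta')Q(m_{\theta'})$. By monotonicity this is at most $U(\theta)$. A truthful buyer never faces a price above his value, so he never makes a loss.
\end{proof}

The two-part tariff of \citet{GH} uses the single price $k(\theta)$. It needs a deposit exactly when $(\theta-k(\theta))G(k(\theta))$ exceeds the information rent, that is, when the inequality in Lemma~\ref{L:impl} fails.

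\subsection{Arbitrary Costs}

An at-will price equal to the buyer's value leaves him no gain from trade, so his whole information rent must be paid as a rebate. Using that price half of the time creates rebates large enough to cancel the deposits.

\begin{proposition}\label{P:half}
There is an ex-post individually rational ex-ante mechanism whose expected profit at every profile of values is at least half of the benchmark's. In particular, $V^{IR}\ge V^B/2$.
\end{proposition}

\begin{proof}
Fix a buyer and the others' values, and let $z=\inf\{t:Q^B(t)>0\}$. If $Q^B(\theta)=0$, set $m_\theta=0$. Otherwise write $k=k(\theta)$ and $p=\max\{k,z\}\le\theta$. Let $m_\theta$ put mass $1/2$ on the price $\theta$ and mass $G(k)/(2G(p))$ on the price $p$. Then $2Q(m_\theta)=G(\theta)+Q^B(\theta)$, so the probability of trade is nondecreasing and
\[
2U(\theta)=\gG(\theta)-\gG(z)+\int_0^\theta Q^B(t)\,dt .
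\]
Since $2R(m_\theta)=(\theta-p)G(k)\le\gG(\theta)-\gG(p)\le 2U(\theta)$, Lemma~\ref{L:impl} applies. Twice the profit is
\[
\gG(z)+\frac{G(k)}{G(p)}\gG(p)+(\theta-p)G(k)-\int_0^\theta Q^B(t)\,dt .
\]
If $p=k$, this equals $\pi^B(\theta)+\gG(z)$. If $p=z>k$, it is at least $\pi^B(\theta)$ because $\gG(z)\ge\gG(k)+(z-k)G(k)$.
\end{proof}

\subsection{Log-Concave Costs}

The previous mechanism trades more than is necessary. We now show how much can be saved when $\gG$ is log-concave. This holds whenever $G$ or its density is log-concave \citep{BB}, so it covers uniform, truncated normal, and truncated exponential costs. We still assume nothing about the shape of the value distributions.

\begin{proposition}\label{P:main}
Suppose that $\gG$ is log-concave. There is an ex-post individually rational ex-ante mechanism whose expected profit at every profile of values is at least $0.72$ times the benchmark's. In particular, $V^{IR}\ge0.72\,V^B$.
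\end{proposition}
The proof is in Appendix~\ref{A:main}.

The mechanism has an explicit probability of trade. Let
\begin{equation}\label{E:h}
\sigma=1.03,\qquad \kappa=\sigma+e^{-\sigma}<1.3871,\qquad h(\alpha,v)=\inf_{s\ge\sigma}\{s\alpha+e^{-s}v\}.
\end{equation}
A buyer with value $\theta$ trades with probability $h(Q^B(\theta),G(\theta))/\kappa$, which depends only on his benchmark probability $Q^B(\theta)$ and his efficient probability $G(\theta)$. Given this rule, the price lottery must meet two requirements. It must create enough surplus to cover the information rent and the target profit, which favors prices close together. It must also leave enough of that surplus with the seller, which favors putting weight on high prices. We construct a lottery for every weighted average of the two requirements, and a separation argument then gives one lottery that meets both.

The next result shows that there is almost no room for improvement.

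\begin{proposition}\label{P:upper}
For every $\eta>0$ there is an instance with one buyer and a log-concave cost density in which
\[
V^{IR}\le\Big(\frac{e}{e+1}+\eta\Big)V^B .
\]
\end{proposition}
The proof is in Appendix~\ref{A:upper}.

In this instance the buyer usually has a moderate value and occasionally a very high one. The benchmark sells to the moderate type only when the cost is far below his value, and charges him his full value. Without deposits, the seller can collect that much only by promising a high price, which also makes her deliver at higher costs. The cost distribution is chosen so that whatever she earns from the moderate type is lost as rent to the high type.

\begin{corollary}
Over all instances with log-concave $\gG$ and any number of buyers, the infimum of $V^{IR}/V^B$ lies between $0.72$ and $e/(e+1)<0.7311$.
\end{corollary}

\section{Price Mechanisms}\label{S:price}

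\subsection{Definitions}

In this section there is one buyer, with value distribution $F$, and we write $D(p)=\Pr(\theta\ge p)$. We follow the reduced form of \citet{GH}, in which the buyer reports his value once.

\begin{definition}
A \emph{price mechanism} assigns a signal $b$ to each report $\theta$. It specifies decisions $q_0(b,\omega),q_1(\theta,\omega)\in\{0,1\}$ for times 0 and 1, with $q_0+q_1\le1$, and payments $t_0(b,\omega)$ and $t_1(\theta,\omega)$ such that
\[
0\le t_0\le\theta q_0\qquad\text{and}\qquad 0\le t_1\le\theta q_1 .
\]
Truthful reporting must be optimal for the buyer, and for the seller at every signal and every cost. The mechanism is \emph{ex-ante} if $q_1\equiv0$.
\end{definition}

These are the ex-post individually rational price mechanisms of \citet{GH}, with the explicit requirement that prices be nonnegative. The class includes menus of at-will and guaranteed-delivery offers, sequences of offers, and mechanisms that pool distant types behind one signal.

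\subsection{Prices Alone}

The seller can always use a single signal, wait, and post the monopoly price for her cost. This earns $\delta V^B$. Nothing more can be guaranteed.

\begin{proposition}\label{P:delta}
For every $\delta\in(0,1)$ and $\eta>0$ there is an instance, in which $F$ has a density and an increasing virtual value, such that every price mechanism earns at most $(\delta+\eta)V^B$ and every ex-ante price mechanism earns at most $\eta V^B$.
\end{proposition}
The proof is in Appendix~\ref{A:delta}.

In the instance we construct, the benchmark profit is spread over many scales of the margin between value and cost. Higher at-will prices raise the probability of delivery, but not by enough to make up for the price. Once the seller offers early trade at one scale, buyers at much higher scales must be left a rent that early trade at their own scale cannot provide. Early trade is therefore confined to a negligible part of the market.

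\subsection{Prices with Damages}

The mechanisms of Section~\ref{S:general} use both rebates and lotteries. We now show that rebates alone are enough to overturn Proposition~\ref{P:delta}.

Take a grid $0=p_0<p_1<\dots<p_J\le1$. Offer $J$ contracts, where contract $j$ has the at-will price $p_j$ and the rebate
\[
d_j=\sum_{i=1}^j(p_j-p_i)\big[G(p_i)-G(p_{i-1})\big]\in[0,p_j].
\]
Equivalently, contract $j$ has price $p_j-d_j$ and damages $d_j$. Apply the proof of Lemma~\ref{L:impl} with $m_\theta$ a unit mass at the highest grid point $p_j\le\theta$, and $m_\theta=0$ if $\theta<p_1$. It shows that a buyer optimally takes that contract and never makes a loss. The profit is
\begin{equation}\label{E:grid}
\sum_{j=1}^JD(p_j)\int_{p_{j-1}}^{p_j}(p_j-y)\,dG(y).
\end{equation}
This is what the seller would earn if she could commit to post her cost rounded up to the grid, and did not have to wait.

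\begin{proposition}\label{P:quarter}
For all $F$ and $G$, the supremum of \eqref{E:grid} over finite grids is at least $V^B/4$.
\end{proposition}
The proof is in Appendix~\ref{A:quarter}.

\section{Extensions}\label{S:ext}

We have measured losses against $V^B$. We now show that this remains the right comparison far beyond our model: when deposits are allowed, an unverifiable cost never hurts the seller.

Let $X$ be a finite set of outcomes, such as allocations of several goods. Buyer $i$ has a type $\theta_i$ in an arbitrary Borel space and a bounded measurable valuation $u_i(x,\theta_i)$. The seller's cost $c(x,\omega)$ is bounded and measurable. Payoffs are quasilinear, and $\theta_1,\dots,\theta_n,\omega$ are independent.

\begin{proposition}\label{P:general}
Take any Bayesian incentive compatible mechanism in which $\omega$ is verifiable. There is a mechanism with the same interim utilities and at least the same profit in which the reports determine a fixed payment for each buyer and a price for each outcome, and the seller then learns $\omega$ and chooses the outcome freely.
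\end{proposition}
The proof is in Appendix~\ref{A:general}.

Buyers care only about the distribution of outcomes that their reports induce. The seller wants to produce that distribution as cheaply as possible, and the cheapest way of doing so is supported by prices. The fixed payments then restore the buyers' incentives, as they do in \citet{CR}.

\section{Discussion}\label{S:disc}

We studied a seller who must contract before she knows her cost and whose buyers cannot be left with a loss. The ban on deposits costs her at most half of her profit, and at most 28 percent when costs are log-concave. Deterministic prices alone may be worth no more than waiting. Damages for non-delivery are enough to bridge this gap, which gives a reason for such clauses that does not rely on risk aversion or on investments by the buyer.

Several questions remain. We have not determined the exact worst case of $V^{IR}/V^B$. We conjecture that it is $e/(e+1)$ for all cost distributions, but our bounds leave about one percentage point open for log-concave costs and a wider gap in general. Proposition~\ref{P:delta} gives the worst case for dynamic price mechanisms and does not describe the optimal one in a given instance. Its example uses an irregular cost distribution, and its proof uses the determinism of the mechanism. Finally, our participation constraint applies on the equilibrium path. A right to misreport and then withdraw would be a stronger requirement, since buyers could then seek out contracts for their damages.

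\appendix
\section{Proofs}\label{S:proofs}

\subsection{Proofs for Section~\ref{S:general}}

We begin with two lemmas. The first describes price lotteries by concave functions. Throughout, $X'$ is the left derivative, and $X'(0)$ is the right derivative at zero.

\begin{lemma}\label{L:concave}
Let $M=G(\theta)>0$, and let $X:[0,M]\to\R$ be concave and nondecreasing, with $X(0)=0$ and $X'(0)<\infty$. There is a price lottery $m$ for value $\theta$, of mass $X'(0)$, with
\[
Q(m)=X(M),\qquad W(m)=\int_0^\theta G(t)X'(G(t))\,dt,\qquad S(m)=\int_0^\theta X(G(t))\,dt .
\]
Under $m$, the quantile $G(p)$ has the measure $\nu$ on $(0,M]$ given by $\nu([u,M])=X'(u)$.
\end{lemma}

\begin{proof}
Let $p(u)=\max\{p\le\theta:G(p)=u\}$, and let $m$ be the image of $\nu$ under this map. For $t\in[0,\theta]$, we have $t\le p(u)$ if and only if $G(t)\le u$. Hence the price $p(u)$ gives trade probability $u$, seller's gain $\int_0^\theta G(t)\mathbf 1[G(t)\le u]\,dt$, and surplus $\int_0^\theta\min\{G(t),u\}\,dt$. Integrate over $\nu$ and use $\int\min\{v,u\}\,d\nu(u)=X(v)$.
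\end{proof}

One case will be used twice. For $0<\beta\le M$, let $m^\beta$ be the lottery obtained from $X(v)=v$ for $v\le\beta$ and $X(v)=\beta(1+\ln(v/\beta))$ for $v\ge\beta$. Its quantile measure has density $\beta/u^2$ on $(\beta,M)$ and an atom $\beta/M$ at $M$. Moreover,
\begin{equation}\label{E:ER}
Q(m^\beta)=\beta\Big(1+\ln\frac M\beta\Big),\qquad W(m^\beta)=\int_0^\theta\min\{G(t),\beta\}\,dt .
\end{equation}

\begin{lemma}\label{L:numeric}
For $\sigma=1.03$ and all $s>\sigma$, we have $\ e^{-s}/s+(1-\sigma/s)^s\le e^{-\sigma}$.
\end{lemma}

\begin{proof}
Write $d=s-\sigma$ and $\varepsilon=\sigma-1$. The claim is $e^\sigma(d/s)^s\le1-e^{-d}/s$. Since $e^{-d}\le1/(1+d)$, the right side is at least $\frac ds\big(\frac\varepsilon d+1+\frac1{1+d}\big)$. Taking logarithms, it suffices to show $T_1(d)+T_2(d)\ge\sigma$, where
\[
T_1(d)=d\ln\Big(1+\frac\sigma d\Big),\qquad T_2(d)=\varepsilon\ln\Big(1+\frac\sigma d\Big)+\ln\Big(\frac\varepsilon d+1+\frac1{1+d}\Big).
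\]
The inequality $\ln(1+z)\ge2z/(2+z)$ gives $T_1\ge\sigma-\sigma^2/(2d+\sigma)$ and $T_2\ge2/(2d+3)$. This settles $d\ge0.6$, where $2(2d+\sigma)\ge\sigma^2(2d+3)$. For smaller $d$, note that $T_1$ is increasing and $T_2$ is decreasing. On each interval below we bound $T_1$ at the left end and $T_2$ at the right end, rounding down:
\[
\begin{array}{l|ccccccc}
\text{left end}&0&.04&.08&.12&.17&.24&.36\\
\text{right end}&.04&.08&.12&.17&.24&.36&.60\\\hline
T_1\ge&0&.131&.210&.271&.332&.399&.486\\
T_2\ge&1.096&.912&.829&.767&.708&.638&.545
\end{array}
\]
In each column the two bounds add up to more than $1.03$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{P:main}}\label{A:main}

For $0\le\alpha\le v$, the function in \eqref{E:h} is
\[
h(\alpha,v)=\begin{cases}\sigma\alpha+e^{-\sigma}v&\text{if }v\le\alpha e^\sigma,\\ \alpha(1+\ln(v/\alpha))&\text{if }v\ge\alpha e^\sigma,\end{cases}
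\]
with $h(0,v)=0$. It is concave and nondecreasing, and its derivative in $\alpha$ is $\max\{\sigma,\ln(v/\alpha)\}$. Also,
\begin{equation}\label{E:hbounds}
\alpha\big(1+\ln(v/\alpha)\big)\le h(\alpha,v)\le\alpha+(\kappa-1)v .
\end{equation}

Fix a buyer and the others' values. The function $\widehat Q(t)=h(Q^B(t),G(t))$ is nondecreasing. Let $\widehat U(\theta)=\int_0^\theta\widehat Q(t)\,dt$. We will find, for each $\theta$, a price lottery $m$ of mass at most $\kappa$ such that
\begin{equation}\label{E:goal}
Q(m)=\widehat Q(\theta),\qquad R(m)\le\widehat U(\theta),\qquad S(m)-\widehat U(\theta)\ge\pi^B(\theta).
\end{equation}
The lotteries $m/\kappa$ then satisfy Lemma~\ref{L:impl} and earn at least $\pi^B(\theta)/\kappa\ge0.72\,\pi^B(\theta)$.\footnote{The set of solutions to \eqref{E:goal} is compact and has a closed graph in $(\theta,\widehat Q,\widehat U,\pi^B)$, so there is a Borel selection.}

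Write $\beta=Q^B(\theta)$ and $M=G(\theta)$, and drop the argument $\theta$ from $\widehat Q$, $\widehat U$, and $\pi^B$. If $\beta=0$, take $m=0$. Assume from now on that $\beta>0$.

\paragraph{Step 1: one lottery for each weight.} Fix $s>1$ and let $r=s-1$. We construct $X$ as in Lemma~\ref{L:concave}, with $X'(0)\le\kappa$ and $X(M)=h(\beta,M)$, such that
\begin{equation}\label{E:point}
rvX'(v)+X(v)\ \ge\ h(\alpha,v)+s\big(\min\{v,\beta\}-\alpha\big)
\end{equation}
for all $v\in(0,M]$ and $0\le\alpha\le\min\{v,\beta\}$.

Suppose first that $s\le\sigma$. Take $X(v)=h(\min\{v,\beta\},v)$. This function equals $\kappa v$ on $[0,\beta]$ and is concave with slope at most $e^{-\sigma}$ afterwards. The right side of \eqref{E:point} is nondecreasing in $\alpha$, so it is at most $X(v)$.

Now suppose that $s>\sigma$. Define
\[
X_1(v)=\begin{cases}v&\text{if }v\le\beta,\\ \beta+r\beta\big(1-(\beta/v)^{1/r}\big)&\text{if }v\ge\beta .\end{cases}
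\]
This function is concave and increasing, and $rvX_1'(v)+X_1(v)=s\min\{v,\beta\}$. Let
\[
\bar v=\min\{M,\beta e^s\},\qquad\mu=\frac{h(\beta,\bar v)-X_1(\bar v)}{\bar v},\qquad
X(v)=\begin{cases}X_1(v)+\mu v&\text{if }v\le\bar v,\\ h(\beta,v)&\text{if }v\ge\bar v .\end{cases}
\]
Since $X_1(\bar v)\ge\beta$, \eqref{E:hbounds} gives $X'(0)=1+\mu\le\kappa$. If $\bar v<M$, then $\mu=e^{-s}(1+re^{-s/r})$, which exceeds the slope $e^{-s}$ of $h(\beta,\cdot)$ at $\bar v$. Hence $X$ is concave. We claim that
\begin{equation}\label{E:mu}
\mu\ge e^{-s}/s .
\end{equation}
Write $y=\beta/\bar v=e^{-x}$, so that $0\le x\le s$, and consider two cases.

If $x\le\sigma$, then $\mu=e^{-\sigma}-\big[(s-\sigma)y-ry^{s/r}\big]$. The bracket is maximized at $y=(1-\sigma/s)^r$, where it equals $(1-\sigma/s)^s$. So \eqref{E:mu} follows from Lemma~\ref{L:numeric}.

If $x\ge\sigma$, then $\mu=e^{-x}\big[x-r(1-e^{-x/r})\big]$. Using $1-e^{-z}\le2z/(2+z)$, we get $\mu\ge e^{-x}x^2/(2r+x)$. With $d=s-x\ge0$, it therefore suffices to show $x^2(x+d)e^d\ge3x+2d-2$. Since $x\ge1$, the left side is at least $x^3+2d$, and $x^3-3x+2=(x-1)^2(x+2)\ge0$. This proves \eqref{E:mu}.

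We can now verify \eqref{E:point}. For $v\le\bar v$, the left side is $s\min\{v,\beta\}+s\mu v$. The right side is at most $s\min\{v,\beta\}+e^{-s}v$, because $h(\alpha,v)\le s\alpha+e^{-s}v$. So \eqref{E:mu} is enough. For $v>\bar v=\beta e^s$, the right side is nondecreasing in $\alpha\le\beta$, so it is at most $h(\beta,v)=X(v)$.

\paragraph{Step 2: one lottery for all weights.} Put $v=G(t)$ and $\alpha=Q^B(t)$ in \eqref{E:point}, and integrate over $t\in[0,\theta]$.\footnote{Where $G(t)=0$, both sides are zero.} By Lemma~\ref{L:concave} and \eqref{E:piB}, for each $r>0$ some price lottery with mass at most $\kappa$ and $Q(m)=\widehat Q$ satisfies
\[
r\big(W(m)-\pi^B\big)+\big(S(m)-\widehat U-\pi^B\big)\ge0 .
\]
As $m$ ranges over such lotteries, the pair $\big(W(m)-\pi^B,\ S(m)-\widehat U-\pi^B\big)$ ranges over a compact convex subset of $\R^2$. If this set missed the nonnegative quadrant, a nonnegative linear functional would be strictly negative on it. By compactness we could take both weights positive, which contradicts the last display. Hence there is a lottery $m^1$, with mass at most $\kappa$ and $Q(m^1)=\widehat Q$, such that
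\[
W(m^1)\ge\pi^B\qquad\text{and}\qquad S(m^1)-\widehat U\ge\pi^B .
\]

\paragraph{Step 3: removing the deposit.} If $R(m^1)\le\widehat U$, we are done. Otherwise let $m^0$ put mass $\widehat Q/M\le\kappa$ on the price $\theta$. Then $Q(m^0)=\widehat Q$, $R(m^0)=0$, and $W(m^0)=\rho\widehat Q$, where $\rho=\gG(\theta)/G(\theta)$. Log-concavity of $\gG$ gives $\gG(p)\le\rho G(p)$ for all $p\le\theta$, so $W(m)\le\rho Q(m)$ for every price lottery. By \eqref{E:piB}, \eqref{E:ER}, and \eqref{E:hbounds},
\[
\pi^B\le W(m^\beta)\le\rho\,Q(m^\beta)\le\rho\widehat Q=W(m^0).
\]
Choose the convex combination $m$ of $m^0$ and $m^1$ with $R(m)=\widehat U$. Then $S(m)-\widehat U=W(m)\ge\pi^B$, so $m$ satisfies \eqref{E:goal}. \qed

\subsubsection{Proof of Proposition~\ref{P:upper}}\label{A:upper}

Let $L>1$ and $G(y)=(e^y-1)/(e^L-1)$ on $[0,L]$. Its density $g$ is log-concave and satisfies $G\le g$. Let $\varepsilon=L^{-2}$. The buyer's value is $L$ with probability $1-\varepsilon$ and $H=L+1/\varepsilon$ with probability $\varepsilon$.

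With a verifiable cost $y$, posting $L$ earns $L-y$ and posting $H$ earns $\varepsilon(H-y)\ge1$. Hence
\[
V^B\ge\int_0^L\max\{L-y,1\}\,dG(y)\ \longrightarrow\ \int_0^\infty\max\{x,1\}e^{-x}dx=1+\frac1e\qquad\text{as }L\to\infty .
\]

Now take an ex-post individually rational ex-ante mechanism and a signal $b$ generated by the low type. Let $q_b(\omega)$ be the probability of trade and $v_b(\omega)$ the seller's payoff. Her incentive constraint gives $v_b(\omega)=v_b(L)+\int_\omega^Lq_b(y)\,dy$. The low type never pays more than $L$ for the good and pays nothing without it, so $v_b(L)\le0$. Therefore
\[
\int v_b\,dG\le\int_0^Lq_b(y)G(y)\,dy\le\int q_b\,dG .
\]
Averaging over signals, the profit from the low type is at most his probability of trade, $Q_L$. The high type can imitate him, so the high type's rent is at least $(H-L)Q_L=Q_L/\varepsilon$. Total profit is thus at most
\[
(1-\varepsilon)Q_L+\varepsilon(H-Q_L/\varepsilon)\le\varepsilon H=1+1/L .
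\]
Letting $L\to\infty$ proves the claim. \qed

\subsection{Proofs for Section~\ref{S:price}}

\subsubsection{Proof of Proposition~\ref{P:delta}}\label{A:delta}

We allow $\delta\in[0,1)$. The case $\delta=0$ covers ex-ante mechanisms.

\paragraph{The instance.} Write $\ell(y)=\ln\frac1{1-y}$, with $\ell(1)=\infty$, and $y_s=1-e^{-s}$. Fix $N\ge3$, and let
\[
\gamma=\tfrac12\sqrt Ne^{-N},\qquad\zeta=\tfrac12e^{-N}=\gamma/\sqrt N,\qquad C=1+1/(\gamma\zeta).
\]
Values lie in $[y_1,1]$. We set $D(\theta)=\ell(\theta)^{-1/2}$ on $[y_1,y_N]$, and let $D$ fall linearly to zero on $[y_N,1]$. The virtual value $\psi$ is $1-(1+2\ell)e^{-\ell}$ on the first interval and $1-2e^{-\ell}$ on the second. It is increasing, so $V^B=\E[(\psi-\omega)^+]$.

Costs lie in $[0,2C]$. The function $G$ rises linearly from $0$ to $e\gamma$ on $[0,y_1]$, and equals $\gamma e^{\ell(y)}\ell(y)^{-1/2}$ on $[y_1,y_N]$. It equals $1/2$ on $[y_N,C]$ and rises linearly to $1$ on $[C,2C]$.

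We use three facts. First, $\varrho(y)=(1-y)G(y)$ is decreasing on $[y_1,1]$ and equals $\gamma/\sqrt{\ell(y)}$ on $[y_1,y_N]$. Second, on $[y_1,y_N]$ we have $(1-y)\,dG=\gamma\ell^{-1/2}(1-\frac1{2\ell})\,d\ell$. Hence $\Sigma(x)=\int_0^x(1-y)\,dG(y)$ satisfies
\begin{equation}\label{E:Sigma}
\Sigma(x)\le3\gamma\ \text{ for }x\le y_1,\qquad\Sigma(x)\le3\gamma\sqrt{\min\{\ell(x),N\}}\ \text{ for }x\in[y_1,1].
\end{equation}
Third, posting the price $y_{s+1}$ at the cost $y_s$ shows that
\begin{equation}\label{E:VBlow}
V^B\ge\int_1^{N-1}\frac{1-1/e}{\sqrt{s+1}}\cdot\frac{\gamma}{2\sqrt s}\,ds\ge\frac\gamma4\ln\frac N2 .
\end{equation}

\paragraph{Step 1: separating early trade.} Take a price mechanism with nonnegative profit, and let $U(\theta)\ge0$ be the buyer's expected utility. Given a signal $b$, let $Q_b(\omega)$ be the conditional expectation of $q_0+\delta q_1$, and let $V_b(\omega)$ be the seller's expected payoff. Her incentive constraint implies that $Q_b$ is nonincreasing and $V_b(\omega)=V_b(1)+\int_\omega^1Q_b(y)\,dy$. Since $Q_b=1$ exactly when $q_0=1$, early trade occurs on an initial interval of costs, at a single price $p_b$. Let $x_b$ be the supremum of the costs in $[0,1]$ at which it occurs, and $x_b=0$ if there are none.

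By the buyer's envelope condition, profit is at most $\E[(\psi-\omega)(q_0+\delta q_1)]$. Write $q_0+\delta q_1=\delta(q_0+q_1)+(1-\delta)q_0$ and use $\psi\le1$. This gives
\begin{equation}\label{E:split}
\text{profit}\le\delta V^B+\E[\Sigma(x_b)].
\end{equation}

Let $E_b=\int_C^{2C}Q_b\,dG$. Total surplus is nonnegative, so $(C-1)\E[E_b]\le1/2$. By Markov's inequality, $\Pr(2E_b>\zeta)\le\gamma$. Call $b$ \emph{active} if $2E_b\le\zeta$ and $x_b\ge y_1$. Since $\Sigma\le1$, signals that are not active contribute at most $4\gamma$ to $\E[\Sigma(x_b)]$.

\paragraph{Step 2: three properties of an active signal.} Prices are nonnegative and the seller can report the cost $2C$. Hence $V_b(1)\ge-Q_b(2C)\ge-2E_b\ge-\zeta$. We claim:
\begin{enumerate}
\item[(i)] Every type that sends $b$ satisfies $\theta\ge x_b-\zeta$.
\item[(ii)] If $\theta'$ sends $b$, $x_b<1$, and $\theta\ge\theta'$, then $U(\theta)\ge\big[(1-\delta)(1-x_b)-(1-\theta)\big]G(x_b)$.
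\item[(iii)] $\E[U(\theta)\mid b]\le\varrho(x_b)+\zeta$.
\end{enumerate}

For (i), continuity of $V_b$ gives $p_b-x_b=V_b(x_b)\ge V_b(1)\ge-\zeta$, and $\theta\ge p_b$.

For (ii), at costs $\omega\in(x_b,1)$ trade can only occur at time 1, at a price of at most one. So $V_b(\omega)\le\delta(1-\omega)$, and hence $p_b\le x_b+\delta(1-x_b)$. By imitating $\theta'$, type $\theta$ gets $\theta-p_b$ when $\omega<x_b$ and a nonnegative payoff otherwise.

For (iii), there is a probability measure $\nu$ on $[x_b,1]$ with $Q_b(\omega)=\nu((\omega,1])$ for almost all $\omega\in[0,1)$. At such a cost, the buyer's conditional expected payoff is at most
\[
(1-\omega)Q_b(\omega)-V_b(\omega)\le\int\mathbf 1[y>\omega](1-y)\,d\nu(y)+2E_b .
\]
Integrating over these costs, which have probability $1/2$, gives at most $\int\varrho\,d\nu+E_b\le\varrho(x_b)+E_b$. The costs in $[C,2C]$ add at most $E_b$, because values are at most one and prices are nonnegative.

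\paragraph{Step 3: active signals span few scales.} If active signals have probability zero, they contribute nothing. Otherwise, let $\ell_*\in[1,\infty)$ be the infimum of $\ell(\theta)$ over types that send an active signal, and let $K=49/(1-\delta)^2$. We claim that if $K\ell_*\le N$, then $\ell(x_b)<K\ell_*$ for every active $b$.

Choose a type $\theta'$ with $\ell(\theta')\le2\ell_*$ that sends an active signal, and let $x'$ be that signal's cutoff. By (i),
\[
1-x'\ge e^{-2\ell_*}-\zeta\ge e^{-3\ell_*},\qquad\text{so}\qquad\varrho(x')\ge\gamma/\sqrt{3\ell_*}.
\]
Suppose that an active signal $b$ has $\ell(x_b)\ge K\ell_*$. By (i), every type $\theta$ that sends it satisfies
\[
1-\theta\le\tfrac32e^{-K\ell_*}\le\tfrac12(1-\delta)e^{-3\ell_*}\le\tfrac12(1-\delta)(1-x').
\]
The middle bound also shows that $\theta>\theta'$. By (ii), all these types have
\[
U(\theta)\ge\frac{1-\delta}2\varrho(x')\ge\frac{(1-\delta)\gamma}{2\sqrt{3\ell_*}} .
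\]
But (iii) gives
\[
\E[U(\theta)\mid b]\le\frac{\gamma}{\sqrt{K\ell_*}}+\frac{\gamma}{\sqrt N}\le\frac{2(1-\delta)\gamma}{7\sqrt{\ell_*}} .
\]
This is a contradiction, since $2/7<1/(2\sqrt3)$. The claim follows.

By the claim and \eqref{E:Sigma}, every active signal has $\Sigma(x_b)\le3\gamma\sqrt{\min\{K\ell_*,N\}}$. Active signals have total probability at most $D(y_{\ell_*})\le\min\{\ell_*,N\}^{-1/2}$. They therefore contribute at most $3\gamma\sqrt K$ to $\E[\Sigma(x_b)]$. With \eqref{E:split} and \eqref{E:VBlow},
\[
\frac{\text{profit}}{V^B}\le\delta+\frac{4\big(4+21/(1-\delta)\big)}{\ln(N/2)} .
\]
Taking $N$ large proves both statements. \qed

\subsubsection{Proof of Proposition~\ref{P:quarter}}\label{A:quarter}

Let $\Pi(y)=\max_{p\in[y,1]}D(p)(p-y)$ and $A(p)=\int_0^p\Pi\,dG$, so that $V^B=A(1)$. Fix $c\in(0,1/4)$.

\paragraph{Step 1: a good first price.} We show that, for any atomless $G$ with $A(1)>0$, some $p$ satisfies $D(p)\gG(p)>cA(p)$. Suppose not. Let $y(u)$ be the $u$-quantile of $G$. Define $a(u)=\int_0^u\Pi(y(w))\,dw$ for $u\le1$ and $a(u)=a(1)$ for $u>1$. Then $A(p)=a(G(p))$.

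Fix $u\in(0,1)$, let $y=y(u)$, and let $r\ge y$ attain $\Pi(y)$. Take the lottery $m^u$ of \eqref{E:ER} for the value $\theta=r$. It satisfies $W(m^u)\ge u(r-y)$, and its prices are at most $r$. Hence
\[
u\,\Pi(y)\le\int D(p)\gG(p)\,dm^u\le c\int a(G(p))\,dm^u\le c\,u\int_u^\infty\frac{a(w)}{w^2}\,dw .
\]
The last step uses the form of the quantile measure and the monotonicity of $a$. Thus $a'(u)\le c\int_u^\infty a(w)w^{-2}dw$ for almost every $u$. Multiplying by $a'(u)$ and integrating gives
\[
\int_0^\infty a'(u)^2du\le c\int_0^\infty\frac{a(w)^2}{w^2}\,dw\le4c\int_0^\infty a'(u)^2du .
\]
The second inequality is Hardy's inequality, which holds for every absolutely continuous $a$ with $a(0)=0$ \citep{HLP}. The integral of $a'^2$ is finite and $4c<1$, so $a\equiv0$. This contradicts $A(1)>0$.

\paragraph{Step 2: covering all costs.} Let $P(y)$ be the supremum of \eqref{E:grid} over finite grids in $[0,y]$, with $P(0)=0$. Since $P$ is nondecreasing and $A$ is continuous, the set $\{y:P(y)\ge cA(y)\}$ has a largest element $y^*$.

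Suppose that $A(y^*)<A(1)$. Applying Step 1 to the distribution of $\omega$ conditional on $\omega>y^*$ gives a price $p>y^*$ with
\[
D(p)\int_{y^*}^p(p-y)\,dG(y)>c\,\big[A(p)-A(y^*)\big].
\]
Adding the points $y^*$ and $p$ to any grid in $[0,y^*]$ raises \eqref{E:grid} by at least the left side. Hence $P(p)\ge cA(p)$, contrary to the choice of $y^*$. Therefore $P(1)\ge cA(y^*)=cV^B$ for every $c<1/4$. \qed

\subsection{Proofs for Section~\ref{S:ext}}

\subsubsection{Proof of Proposition~\ref{P:general}}\label{A:general}

For a distribution $\Lambda$ on $X$, let $\Gamma(\Lambda)$ be the least expected cost among the randomized rules from $\omega$ to $X$ that induce $\Lambda$. The minimum is attained, by weak compactness of the set of such rules. The function $\Gamma$ is convex, and it is Lipschitz because $c$ is bounded. It therefore has a subgradient $P\in\R^X$ at each $\Lambda$, which can be chosen in a fixed bounded set. Then
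\[
P\cdot\Lambda-\Gamma(\Lambda)=\max_{\Lambda'}\{P\cdot\Lambda'-\Gamma(\Lambda')\}=\E\Big[\max_{x\in X}\{P(x)-c(x,\omega)\}\Big].
\]
So a cost-minimizing rule for $\Lambda$ picks, for almost every $\omega$, an outcome that maximizes $P(x)-c(x,\omega)$. Both $P$ and the rule can be selected measurably in $\Lambda$.

In the original mechanism, let $\Lambda(\theta)$ be the distribution of outcomes after the report profile $\theta$, averaged over $\omega$. Let $T_i(\theta_i)$ be buyer $i$'s interim expected payment, and let $P_\theta$ be the subgradient at $\Lambda(\theta)$. In the new mechanism the seller chooses $x$, and buyer $i$ pays $P_\theta(x)/n$ plus the fixed amount
\[
T_i(\theta_i)-\tfrac1n\,\E_{\theta_{-i}}\big[P_\theta\cdot\Lambda(\theta)\big].
\]
It is optimal for the seller to follow the cost-minimizing rule for $\Lambda(\theta)$, and to choose any best outcome on the exceptional null set. By independence, every report then gives each buyer the same distribution of outcomes and the same expected payment as before. Incentives, interim utilities, and revenue are unchanged, and the expected cost is weakly lower. \qed

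\end{document}
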